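\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Rotated shadows and volume]{Rotating the shadows of a convex body into those of a smaller one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that every shadow of a convex body $K$ can be rotated about the origin into the corresponding shadow of $L$. We show that $K$ may nevertheless have larger volume than $L$, answering a question considered by Alfonseca and Cordier. For each $n\geq 3$, a single pair of bodies in $\R^n$ serves all proper subspaces at once. The maps used are orthogonal, and preserve orientation whenever the subspace has even dimension. Such pairs exist arbitrarily close to any origin-symmetric body. In the opposite direction, we show that if the rotation depends continuously on the subspace, then $K$ lies inside $L$ or $-L$, and we prove a stable form of this statement.
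\end{abstract}

\maketitle

\section{Introduction and results}

In 1964, Shephard \cite{Shephard} asked whether an origin-symmetric convex body with smaller shadows must have smaller volume. Petty \cite{Petty} and Schneider \cite{Schneider67} showed that it need not, when shadows are compared by their volumes. One may instead demand that each shadow of the first body actually fit inside the corresponding shadow of the second. Write $K|H$ for the orthogonal projection of $K$ to a linear subspace $H$. The following problem was studied by Alfonseca and Cordier \cite{AC}.

\begin{Problem}\label{prob}
Let $2\leq k\leq n-1$, and let $K,L\subset\R^n$ be convex bodies. Suppose that for every $k$-dimensional subspace $H$, some rotation of $H$ about the origin takes $K|H$ into $L|H$.
\begin{enumerate}
\item[(a)] Can $K$ be rotated into $L$?
\item[(b)] Is it true that $\vol(K)\leq\vol(L)$?
\end{enumerate}
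\end{Problem}

With translations in place of rotations, both questions were answered negatively by Klain \cite{Klain10,Klain11}. The resulting volume ratio for hyperplane shadows was bounded by Chen, Khovanova and Klain \cite{CKK}.

For rotations there are some indications of rigidity. If the planar shadows are rotated \emph{onto} each other, then $K=\pm L$ by a theorem of Ryabogin \cite{Ryabogin}, which builds on work of Golubyatnikov \cite{Golubyatnikov}. The analogue of (b) for central sections of bodies containing the origin is true, as one sees in polar coordinates. Alfonseca and Cordier gave counterexamples to (a) for hyperplanes, along with positive results in $\R^3$ under additional hypotheses. To our knowledge, (b) has remained open for all $n$ and $k$.

\subsection{Results}

We construct one pair of bodies that works in all dimensions $k$ simultaneously.

\begin{Theorem}\label{thm:main}
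For every $n\geq3$ there are convex bodies $K,L\subset\R^n$, with the origin in their interiors and $\vol(K)>\vol(L)$, that have the following property. For every subspace $H$ with $1\leq\dim H\leq n-1$ there is $R_H\in\OO(H)$ such that $R_H(K|H)$ lies in the relative interior of $L|H$. If $\dim H$ is even, then $R_H\in\SO(H)$.
\end{Theorem}

\begin{Corollary}
The answer to Problem \ref{prob}(b) is negative for all $n\geq3$ and all even $k$. In particular it is negative in $\R^3$. If arbitrary orthogonal maps of $H$ are admitted, it is negative for all $k$.
\end{Corollary}

By Kubota's formula, all intrinsic volumes of $K$ of degrees $1,\dots,n-1$ are smaller than those of $L$, so the volume alone goes the wrong way. Theorem \ref{thm:main} follows from a more precise statement, which shows that neither smoothness nor proximity to the Euclidean ball restores the inequality.

\begin{Theorem}\label{thm:dense}
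Let $n\geq 3$, let $B\subset\R^n$ be an origin-symmetric convex body, and let $\epsilon>0$. The bodies of Theorem \ref{thm:main} can be chosen within Hausdorff distance $\epsilon$ of $B$, and so that each $R_H$ either equals $-\id$ or is an element of $\SO(H)$ with $\|R_H-\id\|<\epsilon$. They can be taken to be both polytopes, or both smooth with positive curvature.
\end{Theorem}

The map $H\mapsto R_H$ in these examples is discontinuous, and it has to be. Denote by $\pi_H$ the orthogonal projection to $H$, and by $B^n$ the Euclidean unit ball.

\begin{Definition}
A family $R_H\in\OO(H)$, $H\in\Gr_k(\R^n)$, has \emph{jumps at most $\eta$} if every $H$ has a neighborhood in which $\|R_{H'}\pi_{H'}-R_H\pi_H\|\leq\eta$ for all $H'$.
\end{Definition}

\begin{Theorem}\label{thm:jumps}
Let $2\leq k\leq n-1$, and let $K,L\subset\R^n$ be convex bodies with $L\subset\varrho B^n$. Suppose that $R_H(K|H)\subset L|H$ for all $H\in\Gr_k(\R^n)$, where the family $R_H\in\OO(H)$ has jumps at most $\eta<1$. Then for one of the two signs,
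\[K\subset\pm L+2\eta\varrho B^n.\]
\end{Theorem}

\begin{Corollary}\label{cor:continuous}
If $R_H$ in Theorem \ref{thm:jumps} depends continuously on $H$, then $K\subset L$ or $K\subset-L$. In particular, $\vol(K)\leq\vol(L)$.
\end{Corollary}

Two variants of Problem \ref{prob}(b) are not settled here. For odd $k$, the map $-\id$ reverses the orientation of $H$. It does extend to a rotation of $\R^n$ preserving $H$, but we do not know the answer if $R_H\in\SO(H)$ is required for odd $k$. Our bodies are also not origin-symmetric, and we do not know whether symmetric examples exist.

\subsection{Ideas and plan of the proof}

Consider first shadows on lines, where $R_H=\pm\id$. Take an origin-symmetric polygon with a horizontal top side. Cut off the left top corner along a line through the right one. Cut the bottom side by the antipodal image of the opposite cut, which removes the right top corner along a line through the left one. Call the result $L$. To obtain $K$, make both cuts at the bottom and none at the top. The two cuts alter the support function in disjoint sets of directions, so $K$ and $L$ have the same shadows up to sign. However, the two cuts overlap, and so $K$ has the larger area. Moving a modification of a symmetric body to the antipodal position is a familiar device for producing bodies with the same projection data; see \cite{GSW} and \cite[Section 3.3]{Gardner}.

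We engrave this picture, with depth of order $\delta$, on a facet $F$ of a symmetric polytope in $\R^n$ and on the opposite facet. Let $\nu$ be the normal of $F$, and let $u$ be the direction in which the engraving varies. The gain in volume is of order $\delta$. One of the maps $\pm\id$ still works for every subspace that is not close to containing both $u$ and $\nu$.

For the remaining subspaces we use a rotation through an angle of order $\delta$. We arrange that $F$ is small, and is displaced from the axis $\R\nu$ in the direction $u$. The rotation then pushes both $F$ and $-F$ inward and hides the engraving. By general position, it can be chosen to fix all other facet normals that are close to $H$. Finally, we bevel the edges of $K$ at a cost of order $\delta^2$. Blunting a polytope cheaply to make room in its shadows is also the idea behind Klain's examples \cite{Klain10}.

The construction is carried out in section \ref{sec:construction}. Theorem \ref{thm:jumps} is proved in section \ref{sec:jumps}, where a Stiefel--Whitney class forces every vector to be sent close to $\pm$ itself by some $R_H$. For $n=3$, this use of continuity goes back to Golubyatnikov \cite{Golubyatnikov}.

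\section{Preliminaries}

Convex bodies are compact and have interior points, and $h_K$ denotes the support function of $K$. Throughout, $n\geq3$.

Moving a point along $H^\perp$ does not change its shadow in $H$. Given a unit vector $v\notin H$, we set
\[w_H(v)=\frac{\pi_{H^\perp}v}{|\pi_{H^\perp}v|^2}.\]
Then
\begin{equation}\label{eq:slide}
w_H(v)\in H^\perp,\qquad \ip{w_H(v)}{v}=1,\qquad |w_H(v)|=\frac1{\dist(v,H)}.
\end{equation}

\begin{Lemma}\label{lem:generic}
Every origin-symmetric convex body can be approximated arbitrarily well by a polytope
\[Q=\{y:|\ip{y}{v_i}|\leq a_i,\ i=1,\dots,m\},\qquad |v_i|=1,\quad a_i>0,\]
for which there are a vertex $x$ and a unit vector $\nu$ with the following properties.
\begin{enumerate}
\item[(i)] Any $n$ of the vectors $v_i$ are linearly independent.
\item[(ii)] The point $x$ is the only maximizer of $\ip{\cdot}{\nu}$ on $Q$.
\item[(iii)] The vectors $x,\nu$, together with any $n-2$ of the $v_i$, are linearly independent.
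\end{enumerate}
\end{Lemma}

\begin{proof}
Start with any approximating symmetric polytope, and perturb its normals to achieve (i). Every vertex solves a system $\ip{y}{v_j}=\pm a_j$, $j\in J$, with $|J|=n$. For fixed $J$ and fixed signs, the map from $(a_j)_{j\in J}$ to the solution is a linear isomorphism. Hence, after a small perturbation of the $a_i$, no vertex lies in the span of $n-2$ of the $v_i$.

Fix a vertex $x$. Choose $\nu$ in the interior of its normal cone, avoiding the finitely many hyperplanes spanned by $x$ and $n-2$ of the $v_i$.
\end{proof}

Fix such $Q,x,\nu$. By (iii) we may write
\[x=h_Q(\nu)\nu+ru,\qquad u\perp\nu,\quad |u|=1,\quad r>0.\]
The next lemma provides the generators of our small rotations.

\begin{Lemma}\label{lem:skew}
There are $\tau\in(0,1)$ and $\Lambda>0$ with the following property. If $H\neq\R^n$ is a subspace with $\dist(u,H)\leq\tau$ and $\dist(\nu,H)\leq\tau$, then there is a skew-symmetric operator $A$ on $\R^n$ with range in $H$ such that
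\[\|A\|\leq\Lambda,\qquad \ip{A\nu}{x}=r,\qquad Av_i=0\ \text{ whenever }\dist(v_i,H)\leq\tau.\]
\end{Lemma}

\begin{proof}
For $|I|\leq n-2$, the matrix with columns $u,\nu,(v_i)_{i\in I}$ has full column rank by (iii). Let $2\sigma\in(0,1]$ be the least singular value occurring among these matrices, and put $\tau=\sigma/\sqrt n$. If all columns of such a matrix are within $\tau$ of $H$, projecting them to $H$ changes the matrix by at most $\sigma$ in operator norm. The projected matrix therefore has least singular value at least $\sigma$.

Now let $I=\{i:\dist(v_i,H)\leq\tau\}$. If $I$ had $n-2$ or more elements, we would obtain $n$ independent vectors in $H$. So $|I|\leq n-3$, and the above applies to $I$ itself. Take the basis dual to $\pi_Hu,\pi_H\nu,(\pi_Hv_i)_{i\in I}$ inside their span, and let $u',\nu'\in H$ be its first two vectors. They have length at most $1/\sigma$, are orthogonal to $v_i$ for $i\in I$, and satisfy
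\[\ip{u'}{u}=\ip{\nu'}{\nu}=1,\qquad \ip{u'}{\nu}=\ip{\nu'}{u}=0.\]
Set $Ay=\ip{y}{\nu'}u'-\ip{y}{u'}\nu'$ and $\Lambda=2/\sigma^2$. Then $Av_i=0$ for $i\in I$, and $A\nu=u'$, so that $\ip{A\nu}{x}=r$.
\end{proof}

The planar picture from the introduction is encoded in four concave, piecewise linear, non-positive functions on $\R$:
\begin{align*}
\phi(t)&=\min\{0,\,1-|t|\}, & \phi_+(t)&=\min\{\phi(t),\,\tfrac12(t-1)\},\\
\phi_0(t)&=\min\{\phi_+(t),\,\phi_-(t)\}, & \phi_-(t)&=\phi_+(-t).
\end{align*}

\begin{Lemma}\label{lem:profile}
We have $\phi_+=\phi$ outside $(-3,1)$, and $\phi_-=\phi$ outside $(-1,3)$. Moreover, $\phi_+(1)=\phi_-(-1)=0$, $\phi_0\geq-2$ on $[-3,3]$, and
\begin{equation}\label{eq:gain}
\int_\R(\phi-\phi_0)\,dt-\int_\R(\phi_++\phi_--2\phi_0)\,dt=\frac12.
\end{equation}
\end{Lemma}

\begin{proof}
Only \eqref{eq:gain} needs an argument. Its left hand side is the integral of $\phi-\max\{\phi_+,\phi_-\}$. This function equals $\frac12(1-|t|)$ on $[-1,1]$, and vanishes elsewhere.
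\end{proof}

\section{A larger body whose shadows fit}\label{sec:construction}

We keep $Q,x,\nu,u,r,\tau,\Lambda$ as above. By (ii), for all sufficiently small $\gamma>0$ the number $a=h_Q(\nu)-\gamma$ is positive, and
\begin{equation}\label{eq:cap}
y\in Q,\quad\ip{y}{\nu}\geq a-\gamma\quad\Longrightarrow\quad|y-x|\leq\frac r{2\Lambda}.
\end{equation}
Fix such a $\gamma$, and truncate $Q$ at $\pm x$ by setting
\[P=\{y\in Q:|\ip{y}{\nu}|\leq a\}.\]
This polytope is origin-symmetric, and tends to $Q$ as $\gamma\to0$. Put $v_0=\nu$, $a_0=a$ and
\[s_i(y)=a_i-|\ip{y}{v_i}|,\qquad i=0,\dots,m.\]
The functions $s_i$ are $1$-Lipschitz, and $P$ is the set where all of them are non-negative. For $b,M>0$ define
\begin{align*}
P^b&=\{y\in P:s_0(y)\geq b\},\\
P_{M,b}&=\{y\in P:s_i(y)<Mb\text{ for at most one }i\in\{0,\dots,m\}\}.
\end{align*}
Thus $P^b$ is $P$ with two opposite facets pushed inward, and $P_{M,b}$ is $P$ with a neighborhood of its faces of codimension two removed.

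No two of $v_0,\dots,v_m$ are parallel. So $P\setminus P_{M,b}$ is covered by finitely many intersections of $P$ with two transversal slabs of width $Mb$, and for fixed $M$,
\begin{equation}\label{eq:bevel}
\vol(P\setminus P_{M,b})=O(b^2).
\end{equation}

\begin{Proposition}\label{prop:rotate}
There is $M\geq1$ such that the following holds for all sufficiently small $b>0$. If $H\neq\R^n$ is a subspace with $\dist(u,H)\leq\tau$ and $\dist(\nu,H)\leq\tau$, then there is $R_H\in\SO(H)$ with
\[\|R_H-\id\|\leq\frac{4\Lambda b}{r},\qquad R_H(P_{M,b}|H)\subset P^b|H.\]
\end{Proposition}

\begin{proof}
Take $A$ from Lemma \ref{lem:skew}, and set $R=\exp(4bA/r)$. As $A$ is skew-symmetric with range in $H$, it vanishes on $H^\perp$. Hence $R$ commutes with $\pi_H$, and it restricts to some $R_H\in\SO(H)$. Also $\|R-\id\|\leq4\Lambda b/r$. Put
\[c=\frac{4\Lambda}{r}\max_{y\in P}|y|,\qquad M=1+c\Big(1+\frac1\tau\Big).\]
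For $y\in P$ we have, uniformly in $H$,
\[|Ry-y|\leq cb,\qquad Ry=y+\frac{4b}{r}Ay+O(b^2).\]

Let $y\in P_{M,b}$. It suffices to find $z\in P^b$ with $z-Ry\in H^\perp$. If $s_j(y)\geq Mb$ for all $j$, then $z=Ry$ will do.

Otherwise, let $i$ be the only index with $s_i(y)<Mb$. Replacing $y$ by $-y$ if needed, we may assume $\ip{y}{v_i}>a_i-Mb$. Any point $z$ with $|z-y|\leq(M-1)b$ satisfies $s_j(z)\geq b$ for $j\neq i$, and satisfies $\ip{z}{v_i}\geq0$ if $b$ is small. It remains to choose such a point in $Ry+H^\perp$ with $\ip{z}{v_i}\leq a_i$ if $i\geq1$, or with $\ip{z}{\nu}\leq a-b$ if $i=0$.

Suppose $i\geq1$ and $\dist(v_i,H)\leq\tau$. Then $R$ fixes $v_i$, and $z=Ry$ has $\ip{z}{v_i}=\ip{y}{v_i}\leq a_i$.

Suppose $i\geq1$ and $\dist(v_i,H)>\tau$. Take $z=Ry-cb\,w_H(v_i)$. By \eqref{eq:slide} we have $|z-y|\leq(M-1)b$, and $\ip{z}{v_i}\leq\ip{y}{v_i}\leq a_i$.

Finally, suppose $i=0$. If $Mb\leq\gamma$, then \eqref{eq:cap} gives
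\[\ip{Ay}{\nu}=-\ip{x}{A\nu}-\ip{y-x}{A\nu}\leq-r+\frac r{2\Lambda}\Lambda=-\frac r2.\]
So $z=Ry$ satisfies $\ip{z}{\nu}\leq a-2b+O(b^2)\leq a-b$ for small $b$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dense}]
Choose $Q$ and $\gamma$ so that $P$ is within $\epsilon/2$ of $B$, and take $M$ from Proposition \ref{prop:rotate}. We use two more parameters: the width $\theta$ of the engraving, and then its depth $\delta$.

\medskip
\textit{Step 1: choose the width $\theta$.}

The hyperplane $\ip{y}{\nu}=a$ meets the interior of $Q$. Fix $p_0\in\nu^\perp$ such that $s_i(p_0+a\nu)>0$ for all $i\geq1$. For $\theta>0$ set
\[t(y)=\frac{\ip{y-p_0}{u}}{\theta},\qquad y\in\R^n,\]
and note that $t(y)$ does not change when $y$ moves in the direction $\nu$. Define
\begin{align*}
D_{\rm in}&=\{p\in\nu^\perp:s_i(p+a\nu)\geq(1+4/\tau)\theta\text{ for all }i\geq1\},\\
D_{\rm out}&=\{p\in\nu^\perp:s_i(p+a\nu)\geq-\theta\text{ for all }i\geq1\},
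\end{align*}
and
\[\Delta(\theta)=\int_{D_{\rm in}}(\phi-\phi_0)(t(p))\,dp-\int_{D_{\rm out}}(\phi_++\phi_--2\phi_0)(t(p))\,dp.\]
Both integrands vanish for $|t(p)|\geq3$.

Let $\alpha>0$ be the $(n-2)$-dimensional volume of
\[\{p\in\nu^\perp:p+a\nu\in Q,\ \ip{p-p_0}{u}=0\}.\]
This polytope is given by finitely many linear inequalities, all strict at $p_0$. The slices of $D_{\rm in}$ and $D_{\rm out}$ on which $t$ has a fixed value in $[-3,3]$ are given by the same inequalities, with constant terms changed by $O(\theta)$. Their volumes therefore tend to $\alpha$ uniformly as $\theta\to0$. By Fubini's theorem and \eqref{eq:gain}, $\Delta(\theta)/\theta\to\alpha/2$. We now fix $\theta$ so that
\[\Delta(\theta)>0,\qquad(1+4/\tau)\theta\leq a.\]

\medskip
\textit{Step 2: define the bodies.}

Put
\[\beta=2+\max_{y\in P}|\phi_0(t(y))|,\qquad b=\beta\delta,\]
where $\delta>0$ is so small that $b\leq\theta$ and Proposition \ref{prop:rotate} applies. In particular $2\delta\leq\theta$. For $*\in\{+,-,0\}$, consider the convex polyhedral set
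\[U_*=\{y:\ip{y}{\nu}\leq a+\delta\phi_*(t(y))\},\]
so that $U_0=U_+\cap U_-$. Define
\[L=P\cap U_+\cap(-U_-).\]
Then
\[-L=P\cap U_-\cap(-U_+),\qquad N:=L\cap(-L)=P\cap U_0\cap(-U_0).\]
By the choice of $\beta$ we have $P^b\subset N$. Also, every point of $P$ with $\ip{y}{\nu}\geq0$ lies in $-U_0$, since $b\leq a$. Thus, with matching signs,
\begin{equation}\label{eq:member}
z\in Q\cap U_\pm,\quad\ip{z}{\nu}\geq0\quad\Longrightarrow\quad z\in\pm L.
\end{equation}

On top of $N$ we place the set
\[Z=\{p+\lambda\nu:\ p\in D_{\rm in},\ |t(p)|\leq3,\ a+\delta\phi_0(t(p))\leq\lambda\leq a+\delta\phi(t(p))\}.\]
For $y\in Z$ we have $a-2\delta\leq\ip{y}{\nu}\leq a$, and hence $s_i(y)\geq4\theta/\tau$ for $i\geq1$. It follows that $Z\subset P$, and that
\begin{equation}\label{eq:room}
y\in Z,\quad|z-y|\leq4\theta/\tau\quad\Longrightarrow\quad z\in Q,\quad\ip{z}{\nu}\geq0.
\end{equation}
Finally, set
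\[K=\conv\big((N\cup Z)\cap P_{M,b}\big).\]
This is the convex hull of a finite union of polytopes, so it is a polytope. Both $K$ and $L$ lie in $P$ and contain the set where all $s_i\geq Mb$. Therefore they tend to $P$ as $\delta\to0$, and have the origin in their interiors for small $\delta$.

\medskip
\textit{Step 3: fit the shadows.}

Let $H\neq\R^n$ be a non-zero subspace. We distinguish three cases.

\smallskip
\emph{Case 1: $\dist(u,H)>\tau$.} Write $w=w_H(u)$, and suppose first that $\ip{w}{\nu}\leq0$. We claim that $Z|H\subset L|H$. Let $y\in Z$.

If $t(y)\geq1$, then $\phi_+(t(y))=\phi(t(y))$, so $z=y$ lies in $U_+$. If $t(y)<1$, take
\[z=y+(1-t(y))\theta w.\]
Then $t(z)=1$ and $\ip{z}{\nu}\leq\ip{y}{\nu}\leq a$. As $\phi_+(1)=0$, again $z\in U_+$. In both cases $z-y\in H^\perp$ and $|z-y|\leq4\theta/\tau$. By \eqref{eq:room} and \eqref{eq:member}, $z\in L$, which proves the claim. Since $N\subset L$, we get $K|H\subset L|H$, and take $R_H=\id$.

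If instead $\ip{w}{\nu}>0$, we slide the other way. Take $z=y$ if $t(y)\leq-1$, and $z=y-(1+t(y))\theta w$ otherwise. The same argument gives $z\in U_-$, and then $z\in-L$. Since $N\subset-L$, we get $K|H\subset-L|H$, and take $R_H=-\id$.

\smallskip
\emph{Case 2: $\dist(\nu,H)>\tau$.} For $y\in Z$ put $z=y-b\,w_H(\nu)$. Then $|z-y|\leq\theta/\tau$ and $\ip{z}{\nu}\leq a-b$. By \eqref{eq:room}, $z\in P^b\subset L$. So $K|H\subset L|H$, and we take $R_H=\id$.

\smallskip
\emph{Case 3: $\dist(u,H)\leq\tau$ and $\dist(\nu,H)\leq\tau$.} Take $R_H$ from Proposition \ref{prop:rotate}. As $K\subset\conv P_{M,b}$ and $P^b$ is convex,
\[R_H(K|H)\subset P^b|H\subset L|H.\]
For small $\delta$ we also have $\|R_H-\id\|\leq4\Lambda b/r<\epsilon$.

\medskip
\textit{Step 4: compare the volumes.}

The sets $N$ and $Z$ lie in $P$, and meet in a set of measure zero. Using \eqref{eq:bevel}, and recalling that $\beta$ does not depend on $\delta$, we find
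\[\vol(K)\geq\vol(N)+\delta\int_{D_{\rm in}}(\phi-\phi_0)(t(p))\,dp-O(\delta^2).\]

On the other hand, $L\setminus N$ is covered by $(P\cap U_+)\setminus U_0$ and the reflection in the origin of $(P\cap U_-)\setminus U_0$. A point $y$ of $(P\cap U_\pm)\setminus U_0$ has $|t(y)|<3$, and hence $a-2\delta\leq\ip{y}{\nu}\leq a$. As $2\delta\leq\theta$, its projection to $\nu^\perp$ lies in $D_{\rm out}$. Therefore
\[\vol(L)\leq\vol(N)+\delta\int_{D_{\rm out}}(\phi_++\phi_--2\phi_0)(t(p))\,dp.\]
Subtracting,
\[\vol(K)-\vol(L)\geq\delta\,\Delta(\theta)-O(\delta^2),\]
which is positive for small $\delta$.

\medskip
\textit{Step 5: make the inclusions strict and the bodies smooth.}

Fix $\delta$ so small that all of the above holds, and $K,L$ are at distance less than $\epsilon$ from $B$. Replace $K$ by a slightly smaller dilate. The volume inequality persists, and all inclusions now hold with the relative interior of $L|H$.

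These inclusions also persist if $K$ is replaced by a subset and $L$ by a superset. Convex bodies can be approximated from inside and from outside by smooth bodies of positive curvature \cite[Section 3.4]{Schneider14}, which gives the smooth examples. Since $-\id\in\SO(H)$ when $\dim H$ is even, both theorems follow.
\end{proof}

\section{Fields of rotations with small jumps}\label{sec:jumps}

The topological input for Theorem \ref{thm:jumps} is the following. Note that the sign in it does not depend on the vector.

\begin{Lemma}\label{lem:eigen}
Let $2\leq k\leq n-1$, and let $T_H\in\GL(H)$ depend continuously on $H\in\Gr_k(\R^n)$. There is $\kappa\in\{1,-1\}$ such that every unit vector $e$ lies in some $H\in\Gr_k(\R^n)$ for which $T_He$ is a positive multiple of $\kappa e$.
\end{Lemma}

\begin{proof}
Suppose both signs fail. Then there are unit vectors $e_0,e_1$ such that $T_He_0$ is not a positive multiple of $e_0$ for any $H\ni e_0$, and $T_He_1$ is not a negative multiple of $e_1$ for any $H\ni e_1$. Choose a path $g_s\in\SO(n)$, $0\leq s\leq1$, with $g_0=\id$ and $g_1e_0=e_1$.

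Fix a $k$-dimensional subspace $W\subset e_0^\perp$. Let $X\cong\R\mathbb P^{k-1}$ be the space of hyperplanes $E\subset W$, and let $\xi$ be the bundle over $X$ with fiber $E$. Write $H_E=E\oplus\R e_0$. Normalizing the non-zero vectors
\[g_s^{-1}\,T_{g_sH_E}\,g_se_0\in H_E,\]
we obtain a homotopy $\sigma_s$ of sections of the unit sphere bundle of $\xi\oplus\R e_0$. The section $\sigma_0$ avoids $e_0$, so it is homotopic to the constant section $-e_0$. The section $\sigma_1$ avoids $-e_0$, so it is homotopic to the constant section $e_0$. Thus the two constant sections are homotopic.

Collapsing the section $-e_0$ to a point turns the sphere bundle into the Thom space of $\xi$, and the section $e_0$ into the zero section. The mod $2$ Thom class pulls back to $0$ under the first of these and to $w_{k-1}(\xi)$ under the second. Hence $w_{k-1}(\xi)=0$.

But $\xi$ is the orthogonal complement of the tautological line bundle. So $w_{k-1}(\xi)$ is the $(k-1)$-st power of the generator of $H^1(X;\mathbb Z_2)$, which is non-zero \cite[Section 4]{MS}. This is a contradiction.
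\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
Cover $\Gr_k(\R^n)$ by finitely many open sets $\mathcal U_j\ni H_j$ such that
\[\|R_H\pi_H-R_{H_j}\pi_{H_j}\|\leq\eta\quad\text{for }H\in\mathcal U_j.\]
With a subordinate partition of unity $\rho_j$, define $T_H:H\to H$ by
\[T_Hy=\sum_j\rho_j(H)\,\pi_HR_{H_j}\pi_{H_j}y.\]
This family is continuous, and $\|T_H-R_H\|\leq\eta<1$, so each $T_H$ is invertible. Let $\kappa$ be the sign given by Lemma \ref{lem:eigen}.

For a unit vector $e$, choose $H\ni e$ with $T_He=\lambda\kappa e$ and $\lambda>0$. Then $|R_He-\lambda\kappa e|\leq\eta$. As $R_He$ is a unit vector, $|\lambda-1|\leq\eta$, and so $|R_He-\kappa e|\leq2\eta$. Since $h_L$ is $\varrho$-Lipschitz,
\[h_K(e)=h_{R_H(K|H)}(R_He)\leq h_L(R_He)\leq h_L(\kappa e)+2\eta\varrho.\]
This holds for all $e$, so $K\subset\kappa L+2\eta\varrho B^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:continuous}]
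A continuous family has jumps at most $\eta$ for every $\eta>0$. Apply Theorem \ref{thm:jumps} along a sequence $\eta\to0$ on which the sign is constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
M.~A. Alfonseca and M.~Cordier, \emph{Counterexamples related to rotations of shadows of convex bodies}, Indiana Univ. Math. J. \textbf{67} (2018).

\bibitem{CKK}
C.~Chen, T.~Khovanova, and D.~A. Klain, \emph{Volume bounds for shadow covering}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1161--1177.

\bibitem{Gardner}
R.~J. Gardner, \emph{Geometric tomography}, second ed., Cambridge University Press, 2006.

\bibitem{Golubyatnikov}
V.~P. Golubyatnikov, \emph{Uniqueness questions in reconstruction of multidimensional objects from tomography-type projection data}, VSP, Utrecht, 2000.

\bibitem{GSW}
P.~Goodey, R.~Schneider, and W.~Weil, \emph{On the determination of convex bodies by projection functions}, Bull. London Math. Soc. \textbf{29} (1997), 82--88.

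\bibitem{Klain10}
D.~A. Klain, \emph{Covering shadows with a smaller volume}, Adv. Math. \textbf{224} (2010), 601--619.

\bibitem{Klain11}
D.~A. Klain, \emph{If you can hide behind it, can you hide inside it?}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4585--4601.

\bibitem{MS}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Annals of Mathematics Studies, vol.~76, Princeton University Press, 1974.

\bibitem{Petty}
C.~M. Petty, \emph{Projection bodies}, Proc. Colloquium on Convexity (Copenhagen, 1965), 1967, pp.~234--241.

\bibitem{Ryabogin}
D.~Ryabogin, \emph{On the continual Rubik's cube}, Adv. Math. \textbf{231} (2012), 3429--3444.

\bibitem{Schneider67}
R.~Schneider, \emph{Zu einem Problem von Shephard \"uber die Projektionen konvexer K\"orper}, Math. Z. \textbf{101} (1967), 71--82.

\bibitem{Schneider14}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second ed., Cambridge University Press, 2014.

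\bibitem{Shephard}
G.~C. Shephard, \emph{Shadow systems of convex sets}, Israel J. Math. \textbf{2} (1964), 229--236.

\end{thebibliography}

\end{document}
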